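\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Effective friction of a dilute cloud of rigid bodies in incompressible viscous flow at arbitrary particle Reynolds number}
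\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations outside a dilute cloud of small rigid bodies, in the critical scaling where the viscosity is comparable with the size of the bodies. The particle Reynolds number is finite but arbitrarily large, so the wakes may be unsteady. From representation formulas near a single body and an energy balance for stationary statistical solutions of the exterior problem, we deduce that every limit of suitable weak solutions is a measure-valued solution of the Euler equations with friction. The friction is the mean drag of one body in an unbounded stream. If this mean drag is a Lipschitz function of the stream velocity up to an error $\delta$, the flows converge to the regular solution of the effective system up to an error $O(\delta)$.
\end{abstract}

\tableofcontents

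\section{Introduction}

We consider a viscous fluid that flows through a cloud of $N$ fixed bodies $x_j+aK$, where $K\subset\R^3$ is a reference body. In the fluid domain $\Omega_\eps$, velocity and pressure obey
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tu_\eps+u_\eps\cdot\nabla u_\eps-\nu\Delta u_\eps+\nabla p_\eps&=0&&\text{in }(0,T)\times\Omega_\eps,\\
\nabla\cdot u_\eps&=0&&\text{in }(0,T)\times\Omega_\eps,\\
u_\eps&=0&&\text{on }(0,T)\times\partial\Omega_\eps,\\
u_\eps(0)&=u_{0,\eps}&&\text{in }\Omega_\eps.
\end{aligned}\right.
\end{equation}
The centres are at least $\eps$ apart, $N$ is of order $\eps^{-3}$, and
\begin{equation}\label{scaling}
\nu=a=\eps^{3/2}.
\end{equation}
Each body then exerts a force of order $a^2=\eps^3$, so the cloud has an effect of order one as $\eps\to0$. The Reynolds number of a single body is $a|u_\eps|/\nu=|u_\eps|$, and we admit data of any size. Every other fixed ratio $a/\nu$ reduces to \eqref{scaling} by rescaling velocity and time. The problem is to identify the friction in the limit.

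When the particle Reynolds number tends to zero, the friction is given by Stokes' linear law. For fixed viscosity this is classical, see \cite{Al,DGR,FNN}. For vanishing viscosity it was proved by H\"ofer \cite{Ho}, and H\"ofer and H\"ubner-Rosenau extended it to random clouds \cite{HH1} and to measure-valued limits \cite{HH2}. Small fixed particle Reynolds numbers are covered in \cite{ILN,LM,Ho} in regimes where the bodies leave no trace in the limit. A nonlinear filtration law was derived in \cite{MM} for steady flow through a non-dilute medium. The regime \eqref{scaling}, where a nonlinear friction is expected, is left open in \cite[Section 1.5]{Ho}. The usual method, which inserts a steady corrector near each body, faces a basic obstruction at large Reynolds number: the flow has no reason to stay close to any steady state.

Our starting point is the approach of Eiter and Silvestre \cite{ES} to time-periodic flow past one body. They extend the solution by zero, so that the traction becomes a surface force in $\R^3$, and obtain the far field from convolutions with fundamental solutions. In the absence of flux they find that only the mean force creates a wake, while the oscillating part of the velocity decays like $|x|^{-3}$. We apply this idea to all bodies at once and without periodicity. The decay $|x|^{-3}$ shows that the fluctuating tractions of different bodies decouple (Section \ref{sec:lin}). The flow near a randomly chosen body therefore converges to a stationary statistical solution of the exterior problem. We then prove that such a solution dissipates all the work done by its mean drag (Theorem \ref{thm:energy}). For steady flow this follows from the wake estimates of Babenko \cite{Ba}, see \cite[Chapter X]{Ga}, and for smooth decaying flows see \cite{Ey}. Here we know only that the mean dissipation is finite.

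This identifies the effective system in the regime \eqref{scaling} for all data and all times (Theorem \ref{thm:eff}). The friction law is in general set-valued, and Theorem \ref{thm:conv} gives strong convergence where it is single-valued and Lipschitz. We do not decide whether it is single-valued at high speed, which is a question about one body only. Nor do we obtain rates, or treat particle Reynolds numbers that tend to infinity.

Several tools are borrowed. We use stationary statistical solutions in the sense of Vishik and Fursikov, see \cite{FRT}, and obtain them by averaging over translations as in \cite{SS}. The device of following a local energy along the mollified flow, together with the Hardy space bound for the pressure, is taken from Vasseur \cite{Va}. Measure-valued solutions and their weak-strong uniqueness go back to \cite{DM,BDS}.

\emph{Structure of the paper.} Section \ref{sec:not} fixes the notation and collects facts on fundamental solutions and cut-offs. The results are stated and discussed in Section \ref{sec:main}. Section \ref{sec:lin} treats the linearized exterior problem and derives the representation formulas for the cloud. Section \ref{sec:proofs} contains the proofs of the main results.

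\section{Notation and fundamental solutions}\label{sec:not}

\subsection{Notation}

We write $B_R=\{|y|<R\}$, $B^R=\{|y|>R\}$, and $\|\cdot\|_{r,G}$ for the norm of $L^r(G)$, omitting $G=\R^3$. Pairings in space are denoted by $(\cdot,\cdot)$. The body $K\subset B_1$ is the closure of a smooth domain containing $0$, its complement $\Omega$ is connected, and $d=\operatorname{dist}(\cdot,K)$. Velocity fields are extended by zero into the bodies. The Helmholtz projections of $\R^3$ and $\Omega$ are $\PP$ and $\PP_\Omega$, and $A$ is the Stokes operator of $\Omega$.

We fix $0\le\theta\in C_c^\infty(-1,1)$ with $\int\theta=1$, and cut-off functions $\zeta_R=\zeta(\cdot/R)$ with $0\le\zeta\in C_c^\infty(B_2)$ and $\zeta=1$ on $B_1$. Recall that $|\nabla\phi|\le C\phi^{1/2}$ for every nonnegative $\phi\in C_c^\infty(\R^3)$.

\subsection{Fundamental solutions}

Let $\mathrm E(y)=(4\pi|y|)^{-1}$ and $\mathrm P=-\nabla\mathrm E$. The operator $\Pi(\mathbb F)=(-\Delta)^{-1}\partial_k\partial_l\mathbb F_{kl}$ is bounded in $L^r$ for $1<r<\infty$. For solenoidal $w\in L^6$ we have, by Sobolev's inequality and \cite{CLMS},
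\begin{equation}\label{clms}
\|\Pi(w\otimes w)\|_3+\|\nabla^2\Pi(w\otimes w)\|_1\le C\|\nabla w\|_2^2 .
\end{equation}
The kernel $\Gamma(\lambda,y)$ of $e^{\lambda\Delta}\PP$ is the nonstationary Stokes fundamental solution. For $y\neq0$ it is smooth up to $\lambda=0$, its columns are solenoidal, and (see \cite{Ts})
\begin{equation}\label{oseen}
|\partial_\lambda^l\nabla^m\Gamma(\lambda,y)|\le C_{l,m}|y|^{-3-m-2l}.
\end{equation}

\subsection{Solenoidal cut-offs and the force functional}

Let $\chi$ be smooth with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\eta\le1$ and a small fixed $d_0$, Hopf's cut-off $\chi_\eta=\chi(\eta\log(d_0/d))$ belongs to $C_c^\infty(B_2)$, equals $1$ near $K$, and satisfies $|\nabla^m\chi_\eta|\le C\eta d^{-m}$ for $m=1,2$. For a solenoidal field $\varphi$ on $\overline B_2$ we set
\[
\cQ_\eta\varphi=\curl(\chi_\eta\mathbf a)=\chi_\eta\varphi+\nabla\chi_\eta\times\mathbf a,\qquad
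\mathbf a(y)=\int_0^1\lambda\,\varphi(\lambda y)\times y\dd\lambda ,
\]
and $\cQ=\cQ_1$. Then $\cQ_\eta\varphi$ is solenoidal, is supported in $B_2$, equals $\varphi$ near $K$, and $\|\cQ_\eta\varphi\|_{C^m}\le C_{\eta,m}\|\varphi\|_{C^m(\overline B_2)}$. Define $\Phi_\eta(v)\in\R^3$ by
\[
\Phi_\eta(v)\cdot e=\int(v\otimes v-\nabla v):\nabla\cQ_\eta e\dd y\qquad(e\in\R^3).
\]
Since $|\nabla\cQ_\eta e|\le C\eta d^{-2}|e|$, Hardy's inequality gives, for $v=0$ on $K$,
\begin{equation}\label{hopf}
|\Phi_\eta(v)|\le C\eta\|\nabla v\|_{2,B_2}^2+C_\eta\|\nabla v\|_{2,B_2}.
\end{equation}

\section{Main results}\label{sec:main}

We begin with one body and unit viscosity. A \emph{statistical flow with velocity} $V\in\R^3$ is a random quadruple $(v,q,\cF,\mu)$ whose law is invariant under translations of the time $s\in\R$ and which has the following properties.
\begin{enumerate}
\item[i.] Almost surely, $v\in L^\infty_\loc(\R;L^2_\loc(\R^3))$ is solenoidal and vanishes on $K$, $v-V\in L^2_\loc(\R;L^6(\R^3))$, and $\mu\ge|\nabla v|^2$ is a Radon measure on $\R\times\R^3$. The pressure $q$ is defined on $\R\times B^3$, and the force $\cF$ on $\R$.
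\item[ii.] The expectation of $\mu([0,1)\times\R^3)+\int_0^1(|\cF|+\|q\|_{3,B^3})\dd s$ is finite.
\item[iii.] Almost surely, in the sense of distributions in $s$,
\begin{align}
\frac{\mathrm d}{\mathrm ds}(v,\varphi)&=\int\big[(v\otimes v-\nabla v):\nabla\varphi+q\,\nabla\cdot\varphi\big]\dd y-\cF\cdot\varphi(0),\label{mom}\\
\frac{\mathrm d}{\mathrm ds}\int\phi\frac{|v|^2}2\dd y&=\int\Big[\frac{|v|^2}2\Delta\phi+\Big(\frac{|v|^2}2+q\Big)v\cdot\nabla\phi\Big]\dd y-\mu(\phi)\label{en}
\end{align}
for all $\varphi\in C_c^\infty(\R^3)^3$ that are constant near $K$ and solenoidal in $B_3$, and all $\phi\in C_c^\infty(\R^3)$ that are constant in $B_3$. Here $\mu(\phi)$ is the time marginal of $\phi\mu$.
\end{enumerate}
For a stationary process $X$ we write $\E X$ for $\E\int_0^1X\dd s$. The \emph{mean drag} and the \emph{mean dissipation} of the flow are
\[
F=\E\cF,\qquad \cD=\E\,\mu([0,1)\times\R^3),
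\]
and $\cK(V)$ denotes the set of mean drags of all statistical flows with velocity $V$. Taking $\varphi=\cQ_\eta e$ in \eqref{mom} gives $F=\E\Phi_\eta(v)$ for every $\eta$. Hence, by \eqref{hopf},
\begin{equation}\label{crude}
F\cdot U\le\tfrac12\E\|\nabla v\|_2^2+C_M|U|^2\qquad\text{for all }|U|\le M,
\end{equation}
with $C_M$ independent of $V$ and of the flow.

For $V\ne0$, Leray's steady solutions are statistical flows. So are the time-periodic solutions of \cite{ES} with no-slip condition and without external force, once they are written relative to the body and given a random phase. Their mean drag is, up to sign, the coefficient of the steady Oseen fundamental solution in the expansion of \cite{ES}. The definition also admits chaotic and singular flows.

\begin{theorem}\label{thm:energy}
Every statistical flow with velocity $V\neq0$ satisfies
\[
\E\|\nabla v\|_2^2\le F\cdot V\le\cD .
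\]
\end{theorem}

If $\mu=|\nabla v|^2$, both inequalities are equalities. In particular, the wake carries no energy to infinity. For $V=0$ the inequality $F\cdot V\le\cD$ is trivial.

\begin{cor}\label{cor:K}
Let $0<|V|\le M$. The set $\cK(V)$ is nonempty and convex, and its elements satisfy $F\cdot V\ge c|V|^2$ and $|F|\le C_M|V|$. It consists of one point if there is a steady Leray solution $v_V$ and a $\kappa<1$ such that
\begin{equation}\label{stable}
\int(\xi\cdot\nabla\xi)\cdot(v_V-V)\dd y\le\kappa\|\nabla\xi\|_2^2
\end{equation}
for all solenoidal $\xi\in L^6$ with $\nabla\xi\in L^2$ and $\xi=0$ on $K$.
\end{cor}

Condition \eqref{stable} is the classical energy stability criterion, which holds for small $|V|$, see \cite[Chapter X]{Ga}. It is not used in the theorems below.

We turn to the cloud. We assume that the centres $x_j$ lie in a fixed ball, that the cubes $x_j+(-\eps/2,\eps/2)^3$ are disjoint, and that the indicator function $\rho_\eps$ of their union and the initial data satisfy
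\begin{equation}\label{cloud}
\|\rho_\eps-\rho\|_{H^{-1}(\R^3)}=o(\eps^{3/4}),\qquad \|u_{0,\eps}-u_0\|_2\to0,
\end{equation}
where $\rho\not\equiv0$ and $u_{0,\eps}\in L^2_\sigma(\Omega_\eps)$. In particular $\eps^3N\to\|\rho\|_1$. The first condition holds with the rate $O(\eps)$ for the points of $\eps\mathbb Z^3$ in a cube. The same rate is attained for any $\rho\in C_c^\infty(\R^3;[0,1])$ by selecting, on each lattice line parallel to $e_1$, the sites at which the integer part of the running sum of $\rho$ increases.

By a \emph{suitable weak solution} of \eqref{NS} we mean a Leray--Hopf solution such that $\partial_tu_\eps,\nabla^2u_\eps,\nabla p_\eps\in L^{5/4}(t_0,T;(L^{5/4}+L^2)(\Omega_\eps))$ for all $t_0>0$, and
\begin{gather}
\partial_t\frac{|u_\eps|^2}2+\nabla\cdot\Big[\Big(\frac{|u_\eps|^2}2+p_\eps\Big)u_\eps\Big]-\nu\Delta\frac{|u_\eps|^2}2=-\mu_\eps\quad\text{in }(0,T)\times\R^3,\label{lei}\\
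\tfrac12\|u_\eps(t)\|_2^2+\mu_\eps((0,t)\times\R^3)\le\tfrac12\|u_{0,\eps}\|_2^2\quad\text{for a.e. }t,\label{gei}
\end{gather}
with a measure $\mu_\eps\ge\nu|\nabla u_\eps|^2$. Such solutions exist for all data by \cite{FKS}. Indeed, \eqref{lei} restates the local energy inequality proved there, and \eqref{gei} follows by testing with $\zeta_R$ and letting $R\to\infty$.

After passing to a subsequence, $u_\eps$ generates a Young measure $\sigma_{t,x}$. We write $\langle G\rangle=\int G(t,x,V)\dd\sigma_{t,x}(V)$, so that $u=\langle V\rangle$ is the weak limit of $u_\eps$. We may also assume that $u_\eps\otimes u_\eps$ and $\frac12\|u_\eps(t)\|_2^2$ have weak-$*$ limits $u\otimes u+\cR$ and $E(t)$. The Reynolds stress $\cR(t)$ is a positive semidefinite matrix-valued measure, and
\begin{equation}\label{reynolds}
\tr\cR\ge\langle|V-u|^2\rangle\dd x,\qquad 2E(t)\ge\|u(t)\|_2^2+\tr\cR(t)(\R^3).
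\end{equation}

\begin{theorem}\label{thm:eff}
Assume \eqref{scaling} and \eqref{cloud}, and let $u_\eps$ be suitable weak solutions with limits as above. There are Borel functions $F$ and $\cD$ of $(t,x,V)$, integrable with respect to $\rho(x)\dd\sigma_{t,x}(V)\dd x\dd t$, whose values at almost every point are the mean drag and the mean dissipation of a statistical flow with velocity $V$. In particular,
\[
F(t,x,V)\in\cK(V),\qquad \cD(t,x,V)\ge F(t,x,V)\cdot V .
\]
For all solenoidal $\varphi\in C_c^\infty([0,T)\times\R^3)^3$ and almost all $t$,
\begin{gather}
\int_0^T\!\!\int\big[u\cdot\partial_t\varphi+(u\otimes u+\cR):\nabla\varphi\big]+(u_0,\varphi(0))=\int_0^T\!\!\int\rho\,\langle F\rangle\cdot\varphi,\label{effmom}\\
E(t)+\int_0^t\!\!\int\rho\,\langle\cD\rangle\le\tfrac12\|u_0\|_2^2 .\label{effen}
\end{gather}
\end{theorem}

Thus each body feels the mean drag that it could experience alone in a uniform stream, and the energy decreases at least by the corresponding work. These two facts make the effective system stable around regular solutions.

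\begin{theorem}\label{thm:conv}
Let $F_*\colon\R^3\to\R^3$ be Lipschitz with $F_*(0)=0$, and let $U\in C^1([0,T];L^2)\cap C([0,T];C_0^1)$ solve
\begin{equation}\label{eff}
\partial_tU+U\cdot\nabla U+\nabla P+\rho F_*(U)=0,\qquad\nabla\cdot U=0\qquad\text{in }(0,T)\times\R^3 .
\end{equation}
Let $\mathcal O$ be a bounded open set containing $U([0,T]\times\supp\rho)$, and put
\[
\delta=\sup\big\{|F-F_*(V)|:\ V\in\mathcal O\setminus\{0\},\ F\in\cK(V)\big\}.
\]
Under \eqref{scaling} and \eqref{cloud}, every family of suitable weak solutions satisfies
\[
\limsup_{\eps\to0}\|u_\eps-U\|_{L^2((0,T)\times\R^3)}\le C\big(\|u_0-U(0)\|_2+\delta\big),
\]
where $C$ depends only on $K,T,\rho,U,\mathcal O$ and the Lipschitz constant of $F_*$.
\end{theorem}

The number $\delta$ is finite by Corollary \ref{cor:K}. If $\rho$ and $F_*$ are smooth and $U(0)\in H^3$, the usual energy method solves \eqref{eff} for a short time. If one body has a well-defined Lipschitz drag law on $\mathcal O$ and $U(0)=u_0$, then $\delta=0$ and $u_\eps\to U$ strongly. This requires uniqueness of the mean drag only. The flow past the body need not be unique, steady, stable or regular.

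\section{The linearized problem and representation formulas}\label{sec:lin}

\subsection{Exterior Stokes flow with localized initial value}

The following lemma replaces the decay estimate for the purely periodic velocity in \cite{ES}.

\begin{lemma}\label{lem:Z}
Let $\psi_0\in C^4(\overline\Omega)^3$ be solenoidal and supported in $B_2$, with $\|\psi_0\|_{C^4}\le1$, and let $Z(\lambda)=e^{-\lambda A}\PP_\Omega\psi_0$. For $0<\lambda\le1$ and $m\ge0$,
\begin{align}
\|Z\|_4+\lambda^{1/2}\|\nabla Z\|_2+\lambda^{7/8}\|\partial_\lambda Z\|_4&\le C,\label{Z1}\\
|\nabla^mZ(\lambda,x)|+\lambda^{7/8}|\nabla^m\partial_\lambda Z(\lambda,x)|&\le C_m|x|^{-3}\qquad(|x|\ge3).\label{Z2}
\end{align}
\end{lemma}

\begin{proof}
The Stokes semigroup is bounded and analytic in $L^2_\sigma(\Omega)$ and $L^4_\sigma(\Omega)$, see \cite{BS}, which bounds the first two terms in \eqref{Z1}. By Schauder theory for the exterior Neumann problem, $\psi=\PP_\Omega\psi_0$ is bounded in $C^3(\overline\Omega)\cap W^{2,4}(\Omega)$, and it is tangent to $\partial K$. Following Kato \cite{Ka}, put $\psi_r=\curl\big(d\,\chi(3-3d/r)\,\psi\times\nabla d\big)$ for $r\le d_0$. Then $\psi_r=\psi$ on $\partial K$, its support lies in $\{d\le r\}$, and $|\nabla^m\psi_r|\le Cr^{-m}$ for $m\le2$. Hence $\psi-\psi_r$ lies in the domain of $A$, and
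\[
\|Ae^{-\lambda A}\psi\|_4\le C\lambda^{-1}\|\psi_r\|_4+C\|\psi-\psi_r\|_{W^{2,4}(\Omega)}\le C(\lambda^{-1}r^{1/4}+r^{-7/4}).
\]
The choice $r=d_0\sqrt\lambda$ completes \eqref{Z1}.

Let $\omega\in C_c^\infty(B^3)^3$ and $\varphi(\lambda')=e^{(\lambda-\lambda')\Delta}\PP\omega$. The field $\varphi-\cQ\varphi$ is solenoidal and vanishes near $K$, so
\[
\frac{\mathrm d}{\mathrm d\lambda'}(Z,\varphi-\cQ\varphi)=(Z,(\cQ\Delta-\Delta\cQ)\varphi).
\]
We integrate over $(0,\lambda)$ and use $(Z,\PP\omega)=(Z,\omega)$. With $\Gamma_x(\lambda)=\Gamma(\lambda,\cdot-x)e$ this gives, for $|x|\ge3$,
\[
Z(\lambda,x)\cdot e=(Z(\lambda),\cQ\Gamma_x(0))+(\psi_0,(1-\cQ)\Gamma_x(\lambda))+\int_0^\lambda\big(Z(\lambda'),(\cQ\Delta-\Delta\cQ)\Gamma_x(\lambda-\lambda')\big)\dd\lambda'.
\]
All pairings are integrals over $B_2$. Differentiating in $x$ and $\lambda$ and using \eqref{oseen} and \eqref{Z1}, we obtain \eqref{Z2}.
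\end{proof}

\subsection{Representation of the pressure and bounds for the tractions}\label{sec:cloud}

We pass to the variables $s=t/a$, $y=x/a$. In this subsection $(v,q)$ is the rescaled solution $(u_\eps,p_\eps)$, and $\mu$ is the image of $a^{-3}\mu_\eps$. The viscosity is now $1$. With $L=\eps/a=\eps^{-1/2}$, the bodies $y_j+K$ sit in disjoint cubes $Q_j$ of side $L$, and the time interval is $(0,S)$ with $S=TL^3$. We have $N\simeq L^6$ and, by \eqref{gei},
\begin{equation}\label{apriori}
\sup_s\|v(s)\|_2^2\le CL^9,\qquad\mu((0,S)\times\R^3)\le CL^9\le CNS .
\end{equation}
Let $V_j(s)$ be the mean of $v$ over $Q_j$, $w_j=v-V_j$, and $D_j=\|\nabla v\|_{2,Q_j}^2$. By the Sobolev--Poincar\'e inequality, and since $v=0$ on the body,
\begin{equation}\label{SP}
\|w_j\|_{6,Q_j}^2+|V_j|^2\le CD_j .
\end{equation}

As in \cite[Lemma 4.1]{ES}, the extensions of $v$ and $q$ by zero satisfy
\begin{equation}\label{whole}
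\partial_sv+v\cdot\nabla v-\Delta v+\nabla q=\sum_jg_j\quad\text{in }(0,S)\times\R^3,\qquad g_j=(\partial_nv-qn)\,\delta_{y_j+\partial K},
\end{equation}
where $n$ points into the bodies. The force on body $j$ is $\cF_j=-\int g_j$. We measure $g_j$ by
\[
Y_j(s)=\sup\big\{|(g_j(s),\varphi)|:\ \nabla\cdot\varphi=0,\ \|\varphi\|_{C^4(y_j+\overline B_2)}\le1\big\}.
\]
Then $|\cF_j|\le Y_j$, and $Y_j\in L^1(s_0,S)$ for all $s_0>0$ by the trace theorem. Since $\mathrm P(y-\cdot)$ is solenoidal away from $y$,
\begin{equation}\label{Pg}
|\nabla^m\mathrm P*g_j(y)|\le C_mY_j\,|y-y_j|^{-2-m}\qquad(|y-y_j|\ge3).
\end{equation}

In quantities with index $j$ we place the origin at $y_j$. Define
\begin{align*}
\cA_{j,r}&=(1+\|v\|_{4,B_r})(\|v\|_{4,B_r}+\|\nabla v\|_{2,B_r}),\\
\cT_j^0&=L^{-1}D_j+\int_{B^{L/2}}\big[(1+|v|^2)|y|^{-7/2}+|\nabla v|^2|y|^{-5/2}\big]\dd y,\\
\cT_j&=\cT_j^0+\sum_{i\ne j}|y_i-y_j|^{-3}Y_i .
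\end{align*}

\begin{lemma}\label{lem:pres}
After subtracting a function of time that depends on $j$, the pressure in $B_{L/4}$ is given by
\[
q=\Pi(1_{B_{L/2}}w_j\otimes w_j)+\mathrm P*g_j+q_j',\qquad q_j'(0)=0,\quad|\nabla q'_j|\le C\cT_j .
\]
Moreover, for $3<R\le L/4$,
\begin{equation}\label{dt}
\|q\|_{2,B_R\setminus B_3}+\|\partial_sv\|_{H^{-6}(B_R)}\le C_R(1+D_j+Y_j+\cT_j).
\end{equation}
\end{lemma}

\begin{proof}
The divergence of \eqref{whole} shows that $q-\Pi(v\otimes v)-\sum_i\mathrm P*g_i$ is harmonic in $\R^3$. Near infinity its gradient lies in $L^{5/4}+L^2$, so it is constant. The tensors $V_j\otimes v$ and $v\otimes V_j$ are annihilated by $\Pi$, and a constant tensor does not contribute to $\nabla\Pi$. Hence, in $B_{L/4}$,
\[
\nabla\Pi(v\otimes v)=\nabla\Pi(1_{B_{L/2}}w_j\otimes w_j)+\int_{B^{L/2}}\nabla^3\mathrm E(\cdot-y'):(w_j\otimes w_j)(y')\dd y' .
\]
The integral is bounded by $C\cT_j^0$ because of \eqref{SP}, and the terms with $i\ne j$ are bounded by \eqref{Pg}. This gives the representation and the first bound in \eqref{dt}. For the second we insert the representation in \eqref{whole} and note that $|(g_j-\nabla\mathrm P*g_j,\omega)|=|(g_j,\PP\omega)|\le CY_j\|\omega\|_{H^6}$.
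\end{proof}

\begin{lemma}\label{lem:trac}
For small $\eps$,
\begin{equation}\label{avg}
\frac1{NS}\sum_j\int_1^S(D_j+Y_j)\dd s\le C,\qquad\frac1{NS}\sum_j\int_1^S\cT_j\dd s\le CL^{-1/2}.
\end{equation}
There are functions $\cM_j\ge0$ such that, for a.e.\ $s>2$ and all $3\le r\le L/2$,
\begin{align}
Y_j(s)&\le C\Big(\cM_j(s)+\cM_j(s-1)+\int_0^1\lambda^{-7/8}\cM_j(s-\lambda)\dd\lambda\Big),\label{Y}\\
\cM_j&\le C\big(\cA_{j,r}+r^{-1/2}(1+D_j)+\cT_j\big).\label{M}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
\cN_j=\cA_{j,3}+\int_{B^3}(1+|v|)|\nabla v||y|^{-3}\dd y,\qquad\cM_j=\cN_j+\sum_{i\ne j}|y_i-y_j|^{-3}Y_i .
\]
The part of the integral over $B_r$ is at most $C\cA_{j,r}$. Outside $B_r$ we bound the integrand by that of $\cT^0_j$, and on $B_{L/2}\setminus B_r$ we use \eqref{SP}. This proves \eqref{M}, and also $\cN_j\le C(1+D_j+\cT_j^0)$.

The centres are $L$-separated and $N\le CL^6$. So, for every $y$, the sum of $|y-y_j|^{-\gamma}$ over all $j$ with $|y-y_j|\ge L/2$ is at most
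\[
CL^{-7/2}\ \ (\gamma=\tfrac72),\qquad CL^{-3}\log L\ \ (\gamma=3),\qquad CL^{-3/2}\ \ (\gamma=\tfrac52).
\]
Together with \eqref{apriori} this gives
\begin{equation}\label{Navg}
\sum_j\int_0^S\cT_j^0\dd s\le CNSL^{-1/2},\qquad\sum_j\int_0^S\cN_j\dd s\le CNS .
\end{equation}

Fix $j$ and a field $\varphi$ admissible in the definition of $Y_j$. Since $\cQ\varphi=\varphi$ near $K$, \eqref{whole} yields
\[
(g_j,\varphi)=\frac{\mathrm d}{\mathrm ds}(v,\cQ\varphi)-\int(v\otimes v-\nabla v):\nabla\cQ\varphi\dd y ,
\]
and the integral is bounded by $C\cN_j$. We regard $v$ as a Stokes flow outside the single body $K$ with force $f=-v\cdot\nabla v+\sum_{i\ne j}g_i$. Let $Z$ be as in Lemma \ref{lem:Z} with $\psi_0=\cQ\varphi$. Testing \eqref{whole} with $Z(s-\cdot)$ gives, for $0<s_0<s\le s_0+1$,
\[
(v(s),\cQ\varphi)=(v(s_0),Z(s-s_0))+\int_{s_0}^s(f(s'),Z(s-s'))\dd s' .
\]
By Lemma \ref{lem:Z}, $|(f,Z(0))|\le C\cM_j$ and $|(f,\partial_\lambda Z(\lambda))|\le C\lambda^{-7/8}\cM_j$. We may therefore differentiate: if $v(s_0)\in H^1$, then
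\[
\frac{\mathrm d}{\mathrm ds}(v,\cQ\varphi)=-(\nabla v(s_0),\nabla Z(s-s_0))+(f(s),Z(0))+\int_{s_0}^s(f(s'),\partial_\lambda Z(s-s'))\dd s' .
\]
The right-hand side does not depend on $s_0$, so the exceptional set of times $s$ does not either. Choose $s_*\in(0,1)$ with $v(s_*)\in H^1$ and $\sum_j\cN_j(s_*)\le2\sum_j\int_0^1\cN_j$, and take $s_0=\max\{s_*,s-1\}$. The supremum over a countable dense set of fields $\varphi$ gives, for a.e.\ $s>s_*$,
\[
Y_j(s)\le C\Big((s-s_0)^{-1/2}\cN_j(s_0)+\cM_j(s)+\int_0^{s-s_0}\lambda^{-7/8}\cM_j(s-\lambda)\dd\lambda\Big).
\]
This contains \eqref{Y}. Summing over $j$, integrating and using \eqref{Navg}, we find
\[
\sum_j\int_{s_*}^SY_j\dd s\le CNS+CL^{-3}\log L\sum_j\int_{s_*}^SY_j\dd s .
\]
The last term is finite and can be absorbed for large $L$. Now \eqref{avg} follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first treat one body. The idea is to study the energy contained in scales below a large length $h$. It is produced at the body, transported by the mollified flow, and dissipated. Since only first moments are available, we truncate it at a level $\Lambda$.

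\begin{proof}[Proof of Theorem \ref{thm:energy}]
Choose coordinates with $V=|V|e_1$, and put $w=v-V$ and
\[
H=1+\|\nabla v\|_2^2+\|q\|_{3,B^3}+|\cF| ,
\]
so that $\E H<\infty$. Constants are deterministic and independent of $h$ and $\Lambda$. Gradient fields supported in $B^3$ are admissible in \eqref{mom}, so $q-\Pi(w\otimes w)$ is harmonic in $B^3$. As it belongs to $L^3(B^3)$, its Hessian is bounded by $CH|y|^{-4}$ in $B^4$. With \eqref{clms} we get $\|\nabla^2q\|_{1,B^4}\le CH$.

\emph{Step 1: a transport equation.} Fix an even function $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. Fix a smooth map $\Psi\colon\R^3\to\R^3$ with $\Psi=0$ in $B_4$, $|\Psi|\le5$ in $B_5$, and $\Psi(y)=y$ in $B^5$. For large $h$ and $x\in\R^3$ set
\[
\phi_x(y)=\phi\Big(\frac{\Psi(y)-x}h\Big),\qquad m(x)=\int\phi_x\dd y\simeq h^3 .
\]
The function $\phi_x$ is supported in $B=x+B_{2h}$ and equals $\phi(x/h)$ in $B_4$. Moreover $\int\phi_x(y)\dd x=h^3$ and $|\nabla_x\phi_x|+|\nabla_y\phi_x|\le Ch^{-1}\phi_x^{1/2}$. For $y\in B^5$ we have $(\nabla_x+\nabla_y)\phi_x=0$ and $|\Delta_y\phi_x|\le Ch^{-2}$, while $|\Delta_y\phi_x|\le Ch^{-1}$ in $B_5$. Define functions of $(s,x)$ by
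\begin{gather*}
b=h^{-3}\int\phi\Big(\frac{y-x}h\Big)v\dd y,\qquad c=\frac1m\int\phi_xv\dd y,\\
k=\frac1{2h}\int\phi_x|v-c|^2\dd y+\phi(x/h)|c-V|^2 .
\end{gather*}
Then $\nabla_x\cdot b=0$, and the inequalities of Sobolev, Poincar\'e and Hardy give
\begin{equation}\label{basic}
\begin{gathered}
\|v-b\|_{6,B}+\|v-c\|_{6,B}\le C\|\nabla v\|_{2,B},\qquad|b-V|+|c-V|\le Ch^{-1/2}\|\nabla v\|_2,\\
\int k\dd x\le Ch^4\|\nabla v\|_2^2,\qquad\int\frac{|b-V|^2}{|x|^2}\dd x\le C\|\nabla v\|_2^2 .
\end{gathered}
\end{equation}
We write $\int\phi_x|v-c|^2=\int\phi_x|v|^2-m|c|^2$ and apply \eqref{en} with $\phi_x$ and \eqref{mom} with $\phi_xe$. Since $\int\phi_x(v-c)=0$ and $\int(\Delta_y\phi_x+v\cdot\nabla_y\phi_x)=0$, we obtain
\begin{equation}\label{transport}
h(\partial_s+b\cdot\nabla_x)k=\phi(x/h)\,\cF\cdot c-\mu(\phi_x)+\cE,
\end{equation}
where
\begin{align*}
\cE={}&\int\frac{|v-c|^2}2\big[\Delta_y\phi_x+(v-b)\cdot\nabla_y\phi_x+b\cdot(\nabla_x+\nabla_y)\phi_x\big]\dd y\\
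&+\int q\,(v-c)\cdot\nabla_y\phi_x\dd y+h(\partial_s+b\cdot\nabla_x)\big[\phi(x/h)|c-V|^2\big].
\end{align*}

\emph{Step 2: the error term.} We claim that
\begin{equation}\label{error}
|\cE|\le C(1+\sqrt k)\,G,\qquad\gamma_h:=h^{-3}\,\E\int G\dd x\to0\quad(h\to\infty).
\end{equation}
In the pressure integral we may subtract any affine function $\ell$ from $q$, because $\int\ell\,(v-c)\cdot\nabla_y\phi_x=-\nabla\ell\cdot\int\phi_x(v-c)=0$. We also have $\|\phi_x^{1/2}(v-c)\|_2\le(2hk)^{1/2}$. Hence the Laplacian term outside $B_5$, the cubic term and the pressure term are together at most
\begin{equation}\label{three}
C(1+\sqrt k)\,h^{-1/2}\big(\|v-c\|_{4,B}^2+\|v-b\|_{4,B}^2+\|q-\ell\|_{2,B\setminus B_4}\big).
\end{equation}
For $|x|>4h$ there are no other terms. By \eqref{basic} and the embedding $W^{2,1}\subset L^3$ we can then take
\[
G=\int_B\big(|\nabla v|^2+|\nabla^2q|\big)\dd y\qquad(|x|>4h).
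\]

Let $|x|\le4h$. In \eqref{three} we choose $\ell=0$ and bound the $L^4$ norms by $C\|w\|_{4,B_{6h}}$. The two remaining integrals over $B_5$ are at most $Ch^{-1}H$ and $Ch^{-1/2}\sqrt k\,H$. Next,
\begin{align*}
m\,\partial_sc&=\int\big[(v\cdot\nabla_y\phi_x)(v-c)-\nabla_y\phi_x\cdot\nabla v+q\nabla_y\phi_x\big]\dd y-\phi(x/h)\cF,\\
m\,\partial_{x_i}c&=\int\partial_{x_i}\phi_x\,(v-c)\dd y .
\end{align*}
With $\|v-c\|_{2,B}\le ChH^{1/2}$ and $\|v\|_{2,B}\le Ch^{3/2}H^{1/2}$ this gives $|\partial_sc|+|b||\nabla_xc|\le Ch^{-3/2}H$. Since $\phi(x/h)^{1/2}|c-V|\le\sqrt k$, the last term of $\cE$ is at most $Ch^{-1/2}\sqrt k\,H$. Thus we can take
\[
G=h^{-1/2}\big(\|w\|_{4,B_{6h}}^2+\|q\|_{2,B_{6h}\setminus B_3}+H\big)\qquad(|x|\le4h).
\]
For $f\in L^3$, the quantity $h^{-1/2}\|f\|_{2,B_{6h}}$ is bounded by $C\|f\|_3$ and tends to zero. We apply this to $|w|^2$ and $q$. The region $|x|>4h$ contributes at most $C\int_{B^{2h}}(|\nabla v|^2+|\nabla^2q|)$ to $h^{-3}\int G\dd x$. So $h^{-3}\int G\dd x$ is bounded by $CH$ and tends to zero pointwise, and \eqref{error} follows by dominated convergence.

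\emph{Step 3: truncation.} For $\Lambda\ge1$ let $\beta(k)=\Lambda k/(\Lambda+k)$. Then
\[
\beta\le\min\{k,\Lambda,\sqrt{\Lambda k}\},\qquad0\le1-\beta'\le2\beta/\Lambda,\qquad0\le\beta'(1+\sqrt k)\le C\sqrt\Lambda .
\]
For fixed $x$, all terms in \eqref{transport} other than $\partial_sk$ and $\mu(\phi_x)$ are locally integrable in $s$. We mollify in $s$, apply the chain rule, and use $0\le\beta'\le1$ and $\mu\ge|\nabla v|^2$. In the limit,
\[
-\mu(\phi_x)\le h(\partial_s+b\cdot\nabla_x)\beta(k)-\beta'(k)\big[\phi(x/h)\cF\cdot c+\cE\big]\le-\beta'(k)\int\phi_x|\nabla v|^2\dd y .
\]
Let $\psi(x)\ge0$ be smooth and bounded, with $|\nabla\psi|\le C(h+|x|)^{-1}$. We multiply by $h^{-3}\theta(s)\psi\zeta_R$, integrate and take expectations. The time derivative drops out by stationarity. By \eqref{basic}, the term with $\nabla\zeta_R$ is at most
\[
Ch^{-2}\,\E\big[R^{-1}\|k\|_1+\sqrt\Lambda\,\|k\|_{1,B^R}^{1/2}\|\nabla v\|_2\big],
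\]
which tends to zero as $R\to\infty$. Therefore
\begin{equation}\label{ren}
h^{-3}\E\int\psi\beta'(k)\int\phi_x|\nabla v|^2\dd y\dd x\le h^{-2}\E\int\beta(k)\,b\cdot\nabla\psi\dd x+J(\psi)\le\|\psi\|_\infty\cD,
\end{equation}
where
\[
J(\psi)=h^{-3}\E\int\psi\beta'(k)\big[\phi(x/h)\cF\cdot c+\cE\big]\dd x .
\]
From $\beta'(k)\phi(x/h)|c|\le C\sqrt\Lambda$ and \eqref{error} we get $|J(\psi)|\le C\sqrt\Lambda\|\psi\|_\infty$.

\emph{Step 4: the truncation is rarely active near the body.} Only here do we use $V\ne0$. Take $\psi=2+x_1(h^2+|x|^2)^{-1/2}$. Then $\partial_1\psi\ge0$ everywhere, and $\partial_1\psi\ge(Ch)^{-1}$ in $B_{2h}$. By \eqref{basic},
\[
h^{-2}\int\beta(k)|b-V||\nabla\psi|\dd x\le Ch^{-2}\sqrt\Lambda\,\|k\|_1^{1/2}\|\nabla v\|_2\le C\sqrt\Lambda\,H .
\]
The second inequality in \eqref{ren} thus gives $|V|h^{-3}\E\int_{B_{2h}}\beta(k)\dd x\le C\sqrt\Lambda$. Consequently
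\[
\omega:=h^{-3}\int_{B_{2h}}(1-\beta'(k))\dd x\qquad\text{satisfies}\qquad0\le\omega\le C,\quad\E\omega\le C\Lambda^{-1/2}.
\]
As $H$ is integrable, $\E[\omega H]\to0$ for $\Lambda\to\infty$, uniformly in $h$.

\emph{Step 5: conclusion.} With $\psi=1$, \eqref{ren} yields
\[
\E\|\nabla v\|_{2,B_h}^2-C\E[\omega H]\le J(1)\le\cD .
\]
Since $\beta'(k)\phi(x/h)|c-V|\le C\min\{\sqrt\Lambda,h^{-1/2}\|\nabla v\|_2\}$, we also have
\[
|J(1)-F\cdot V|\le C\sqrt\Lambda\,\gamma_h+C\E\big[|\cF|\min\{\sqrt\Lambda,h^{-1/2}\|\nabla v\|_2\}\big]+C\E[\omega H].
\]
Letting $h\to\infty$ and then $\Lambda\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Leray's solution shows that $\cK(V)\neq\emptyset$, and mixing laws shows convexity. Sobolev's inequality gives $c|V|^2\le\|\nabla v\|_2^2$. Theorem \ref{thm:energy} and \eqref{crude} give $\E\|\nabla v\|_2^2\le C_M|V|^2$. The two bounds now follow from Theorem \ref{thm:energy} and \eqref{hopf}.

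Assume \eqref{stable}. Let $q_V$ and $F_V$ be the pressure and the drag of $v_V$, and $w_V=v_V-V$. The steady wake estimates (see \cite[Section X.8]{Ga} or \cite[Theorem 3.6]{ES}) state that, for large $|y|$,
\[
|w_V|\le C|y|^{-1}(1+|V||y|-V\cdot y)^{-1},\qquad|q_V|\le C|y|^{-2}\log|y| .
\]
Hence $w_V\in L^3$ and $\|w_V\|_{r,B_{2R}\setminus B_R}\le C_rR^{2/r-1}$ for $r>1$.

Let $v$ be a statistical flow with velocity $V$, and put $w=v-V$, $\xi=v-v_V$. By density we may test \eqref{mom} with $\zeta_Rw_V$ and the steady equation with $\zeta_Rw$. Both fields equal $-V$ on $K$. We add the results, take expectations, and use
\[
(v\cdot\nabla w)\cdot w_V+(v_V\cdot\nabla w_V)\cdot w=(\xi\cdot\nabla\xi)\cdot w_V+\xi\cdot\nabla\tfrac{|w_V|^2}2+v_V\cdot\nabla(w\cdot w_V).
\]
After integrating the last two terms by parts, all terms containing $\nabla\zeta_R$ tend to zero. This follows from the bounds just stated and the finiteness of $\E(\|w\|_6^2+\|\nabla v\|_2^2+\|q\|_{3,B^3})$. We arrive at
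\[
2\E(\nabla v,\nabla v_V)+\E\int(\xi\cdot\nabla\xi)\cdot w_V\dd y=(F+F_V)\cdot V\ge\E\|\nabla v\|_2^2+\|\nabla v_V\|_2^2,
\]
where the inequality is Theorem \ref{thm:energy}. Thus $\E\|\nabla\xi\|_2^2\le\kappa\,\E\|\nabla\xi\|_2^2$. So $v=v_V$ and $F=\Phi_1(v_V)=F_V$.
\end{proof}

We return to the cloud, in the notation of Section \ref{sec:cloud}. Let $(j,\tau)$ be uniformly distributed on $\{1,\dots,N\}\times(0,S)$, and put $(t^\eps,x^\eps)=(a\tau,x_j)$. We set all quantities to zero outside the time interval $(2,S)$ and translate $(\tau,y_j)$ to the origin. This produces random functions
\[
v^\eps,\ q^\eps,\ \cF^\eps,\ \mu^\eps,\ V^\eps,\ D^\eps,\ Y^\eps,\ \cT^\eps .
\]
Here $\mu^\eps$ is restricted to the cube $Q_j$, and $q^\eps$ is normalized as in Lemma \ref{lem:pres} and restricted to $B_{L/4}\setminus B_3$. For every compact interval $I$, the probability that $\tau+I\not\subset(2,S)$ tends to zero.

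\begin{lemma}\label{lem:limit}
Along a subsequence, these random functions can be realized on one probability space so that, almost surely,
\begin{gather*}
(t^\eps,x^\eps)\to(t,x),\qquad v^\eps\to v\ \text{ in }L^2_\loc(\R;L^4_\loc(\R^3)),\\
\mu^\eps\to\mu\ \text{ vaguely},\qquad V^\eps\to V\ \text{ in }L^2_\loc(\R),
\end{gather*}
with $V$ independent of $s$. There are $q$ and $\cF$ such that $(v,q,\cF,\mu)$ satisfies {\rm ii} and, conditionally on $(t,x,V)$, is a statistical flow with velocity $V$.
\end{lemma}

\begin{proof}
\emph{Compactness.} By \eqref{apriori} and \eqref{avg}, the quantities $\mu^\eps(I\times\R^3)$, $\int_ID^\eps$ and $\int_IY^\eps$ have bounded expectation, and $\E\int_I\cT^\eps\to0$. By \eqref{SP}, \eqref{dt} and the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}, the laws of $v^\eps$ are tight in $L^2_\loc(\R;L^4_\loc)$. The laws of $q^\eps$ and $\cF^\eps$ are tight in $H^{-3}_\loc$. The laws of $\mu^\eps$, of its time marginal, of $Y^\eps\dd s$ and of $\cT^\eps\dd s$ are tight in the vague topology.

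By the theorems of Prokhorov and Skorokhod we may assume that all these objects converge almost surely, together with $(t^\eps,x^\eps)$. They are functions of $(t^\eps,x^\eps)$, so all relations between them are preserved. Because $\tau$ is uniform on an interval of length $S\to\infty$, the joint law of the limits is invariant under translations in $s$ that leave $(t,x)$ fixed. We now fix a sample. Then $\int_ID^\eps$ is bounded and $\int_I\cT^\eps\to0$.

\emph{Velocity.} By \eqref{SP}, $V^\eps$ differs from the mean of $v^\eps$ over $B_R$ by at most $CR^{-1/2}(D^\eps)^{1/2}$. Hence $V^\eps$ converges in $L^2_\loc(\R)$ to some $V(s)$. By lower semicontinuity, $w=v-V\in L^2_\loc(\R;L^6)$ and $\mu\ge|\nabla v|^2$.

\emph{Pressure and force.} For fixed $r$, the functions $\cA^\eps_r$ are equi-integrable on $I$, since $\|v^\eps\|_{4,B_r}$ converges and $\|\nabla v^\eps\|_{2,B_r}$ is bounded in $L^2(I)$. As $r$ is arbitrary in \eqref{M}, the functions $\cM^\eps$ are equi-integrable. By \eqref{Y}, so are $Y^\eps$ and $\cF^\eps$. They converge weakly in $L^1_\loc(\R)$ to limits with $|\cF|\le Y$.

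Put $w^\eps=v^\eps-V^\eps$. The contribution of $B_r$ to $\Pi(1_{B_{L/2}}w^\eps\otimes w^\eps)$ converges in $L^1(I;L^2)$, and the rest is bounded in $B_{r/2}$ by $CD^\eps/r$. So this term converges to $\Pi(w\otimes w)$ in $L^1(I;L^2_\loc)$. Lemma \ref{lem:pres} and \eqref{Pg} now show that $\|q^\eps\|_{2,B_R\setminus B_3}$ is equi-integrable, that $q^\eps\rightharpoonup q$ in $L^1(I;L^2(B_R\setminus B_3))$, and that
\[
|q-\Pi(w\otimes w)|\le CY|y|^{-2}\quad\text{in }B^3 .
\]
Property ii follows from \eqref{clms} and Fatou's lemma.

\emph{The equations.} By \eqref{whole} and \eqref{lei}, the identities \eqref{mom} and \eqref{en} hold on $I$ for $(v^\eps,q^\eps,\cF^\eps,\mu^\eps)$ once $\eps$ is small. The first passes to the limit directly. For the second, let $R\ge3$ and $e^\eps=\int\zeta_R|v^\eps|^2$. From \eqref{en} and $|\nabla\zeta_R|\le C\zeta_R^{1/2}$,
\[
\frac{\mathrm d}{\mathrm ds}\sqrt{1+e^\eps}\le C_R\big(\|v^\eps\|_{4,B_{2R}}^2+\|q^\eps\|_{2,B_{2R}\setminus B_3}\big).
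\]
The right-hand side and $e^\eps$ are bounded in $L^1_\loc(\R)$, so $v^\eps$ is bounded in $L^\infty(I;L^2(B_R))$. In view of $\|f\|_3^3\le\|f\|_2\|f\|_4^2$, we get $v^\eps\to v$ in $L^3_\loc$. Furthermore, $\|v^\eps-v\|_{2,B_R}$ is bounded on $I$ and tends to zero in measure. With the equi-integrability of the pressure this gives $q^\eps v^\eps\to qv$ in the sense of distributions. Hence \eqref{en} holds in the limit.

\emph{Constancy of $V$.} Test \eqref{mom} with $r^{-3}\phi(y/r-2e_1)e$, where $\phi$ is the bump function used above. As $r\to\infty$, the pairing with $v$ tends to $V\cdot e$ in $L^1_\loc(\R)$. The right-hand side is $O(r^{-1})(1+|V|^2+\|\nabla v\|_2^2+\|q\|_{3,B^3})$. Thus $V$ does not depend on $s$.

The variables $(t,x,V)$ are invariant under time translations. Therefore almost every regular conditional law given $(t,x,V)$ is stationary, and it satisfies i--iii.
\end{proof}

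\begin{proof}[Proof of Theorem \ref{thm:eff}]
Let $F(t,x,V)$ and $\cD(t,x,V)$ be the mean drag and the mean dissipation of the conditional laws in Lemma \ref{lem:limit}. Then $F\in\cK(V)$ by definition, and $\cD\ge F\cdot V$ by Theorem \ref{thm:energy}. If $\varphi$ is smooth with compact support in $[0,T)\times\R^3$ and $X_j\in L^1(0,S)$, Fubini's theorem gives
\begin{multline}\label{fubini}
a^3\sum_j\int_0^S\varphi(as,x_j)X_j(s)\dd s=\eps^3NT\,\E\Big[\varphi(t^\eps,x^\eps)\int\theta X^\eps\dd s\Big]\\
+O\Big(a^3\sum_j\Big[a\int_0^S|X_j|\dd s+\int_0^2|X_j|\dd s\Big]\Big).
\end{multline}

\emph{The law of $(t,x,V)$.} Take $X_j=G(V_j)$ with $G\in C_c^\infty(\R^3)$. We have $\int_0^T\|\nabla u_\eps\|_2^2\le C\eps^{-3/2}$. By Poincar\'e's inequality on cubes of side $\eps$, the left-hand side of \eqref{fubini} equals $\iint\rho_\eps\varphi\,G(u_\eps)+o(1)$. Since $\varphi\,G(u_\eps)$ has norm $O(\eps^{-3/4})$ in $L^2(0,T;H^1)$, condition \eqref{cloud} allows us to replace $\rho_\eps$ by $\rho$. In the limit,
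\begin{equation}\label{law}
\|\rho\|_1T\cdot\operatorname{Law}(t,x,V)=\rho(x)\dd\sigma_{t,x}(V)\dd x\dd t .
\end{equation}
In particular, $F$ and $\cD$ are integrable as claimed.

\emph{Energy.} For $t_1\in(0,T)$,
\[
\mu_\eps((0,t_1)\times\R^3)\ge\eps^3NT\,\E\Big[1_{\{t^\eps<t_1-a\}}\int\theta(s)\dd\mu^\eps\Big].
\]
By Fatou's lemma and \eqref{law}, the lower limit is at least $\int_0^{t_1}\!\int\rho\langle\cD\rangle$. We insert this in \eqref{gei}, multiply by a nonnegative function of $t_1$ and integrate. This gives \eqref{effen}.

\emph{Momentum.} Let $\varphi$ be as in \eqref{effmom}, fix $\eta$, and set
\[
\varphi_j(t,x)=\cQ_\eta[\varphi(t,x_j+a\,\cdot)]\Big(\frac{x-x_j}a\Big).
\]
Then $\varphi-\sum_j\varphi_j$ is an admissible test field for \eqref{NS}. The fields $\varphi_j$ and $\partial_t\varphi_j$ are bounded. Freezing $\varphi$ at $x_j$ changes $\nabla\varphi_j$ by a bounded amount. The union $W_\eps$ of the balls $x_j+B_{2a}$ has measure $O(a)$, and by Poincar\'e's inequality
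\[
\int_0^T\!\!\int_{W_\eps}|u_\eps|^2\le Ca^2\int_0^T\|\nabla u_\eps\|_2^2\le Ca .
\]
Also $\nu\nabla u_\eps\to0$ in $L^2$. After rescaling, the weak formulation therefore reads
\begin{multline}\label{weak}
\int_0^T\!\!\int\big[u_\eps\cdot\partial_t\varphi+u_\eps\otimes u_\eps:\nabla\varphi\big]+(u_0,\varphi(0))\\
=a^3\sum_j\int_0^S\varphi(as,x_j)\cdot\Phi_\eta(v(s,y_j+\cdot))\dd s+o(1).
\end{multline}
By \eqref{hopf}, $|\Phi_\eta|\le C\eta D_j+C_\eta$. So \eqref{fubini} applies to the right-hand side with an error of at most $C\eta+o(1)$. The random variables
\[
\Xi^\eps=\varphi(t^\eps,x^\eps)\cdot\int\theta\,\Phi_\eta(v^\eps)\dd s
\]
converge almost surely to the corresponding expression $\Xi$ formed with the limits. Fatou's lemma, applied to $C\eta\int\theta D^\eps\dd s+C_\eta\pm\Xi^\eps\ge0$, shows that $\limsup|\E\Xi^\eps-\E\Xi|\le C\eta$. Conditioning on $(t,x,V)$ gives $\E\Xi=\E[\varphi(t,x)\cdot F(t,x,V)]$. By \eqref{law} and \eqref{weak}, the two sides of \eqref{effmom} differ by at most $C\eta$. Since $\eta$ is arbitrary, they are equal.
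\end{proof}

Finally, we compare the limit with a regular solution.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Choose a subsequence that realizes the upper limit and to which Theorem \ref{thm:eff} applies. The weak-$*$ limit of $\frac12\|u_\eps(t)-U(t)\|_2^2$ is
\[
\mathcal H(t)=E(t)-(u(t),U(t))+\tfrac12\|U(t)\|_2^2 .
\]
By \eqref{reynolds},
\[
2\mathcal H\ge\|u-U\|_2^2+\tr\cR(\R^3)\ge\int\langle|V-U|^2\rangle\dd x .
\]
By approximation, $U$ is an admissible test field in \eqref{effmom} on $[0,t]$ for almost every $t$. Combining this with \eqref{effen} and \eqref{eff}, we find
\begin{align*}
\mathcal H(t)\le{}&\tfrac12\|u_0-U(0)\|_2^2-\int_0^t\!\!\int\big[(u-U)\otimes(u-U)+\cR\big]:\nabla U\\
&-\int_0^t\!\!\int\rho\,\big\langle\cD-F\cdot U-F_*(U)\cdot(V-U)\big\rangle .
\end{align*}
The first integral is bounded by $C\int_0^t\mathcal H$. For $x\in\supp\rho$ we claim that
\[
\cD-F\cdot U-F_*(U)\cdot(V-U)\ge-C\big(|V-U|^2+\delta^2\big).
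\]
If $V\in\mathcal O\setminus\{0\}$, then $\cD\ge F\cdot V$ bounds the left-hand side below by $(F-F_*(U))\cdot(V-U)$, and $|F-F_*(U)|\le\delta+C|V-U|$. Otherwise $V=0$ or $V\notin\mathcal O$. In both cases $|U|\le C|V-U|$, because $U([0,T]\times\supp\rho)$ is a compact subset of $\mathcal O$. The claim then follows from \eqref{crude} and $|F_*(U)|\le C|U|$. Thus
\[
\mathcal H(t)\le\tfrac12\|u_0-U(0)\|_2^2+C\delta^2+C\int_0^t\mathcal H .
\]
Gronwall's lemma and integration over $(0,T)$ complete the proof.
\end{proof}

\end{document}
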